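\documentclass[a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Deterministic Constant-Workspace Algorithms\\ for Linear Programming in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A constant-workspace algorithm reads its input from memory that it cannot modify and keeps only $O(1)$ words of its own. We give a deterministic constant-workspace algorithm that solves a linear program with $n$ constraints in $d$ dimensions in $O(n\log^{d-1}n)$ time, for every fixed $d$. To our knowledge, all near-linear bounds published for this model rely on randomization, even for $d=2$. The main tool is a deterministic constant-workspace algorithm that finds a constant-size $\eps$-approximation of $n$ points in optimal $O(n)$ time, for every fixed $\eps$ and dimension.
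\end{abstract}

\section{Introduction}

Linear programs with few unknowns and many constraints arise whenever one separates two point sets or fits a hyperplane to measurements. The answer is determined by a handful of the constraints. It is therefore natural to look for it while remembering only a handful of constraints at any moment, especially when the data is shared with other processes or is much larger than the memory of the device.

The classical deterministic algorithms do not work this way. They repeatedly discard part of the input, and they decide what to discard by computing medians or representative samples. Both tasks are normally carried out by rearranging the data or by storing summaries whose size grows with $n$. With random bits the difficulty largely disappears, since a few random constraints are likely to be representative.

The \emph{constant-workspace} model makes the question precise (see Section~\ref{sec:prelim}, and~\cite{BKM} for a survey). The input is a read-only array and the algorithm has $O(1)$ variables. We ask whether randomization is needed to solve linear programs of fixed dimension in near-linear time in this model, and we show that it is not.

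\subsection*{Previous Work}

With unrestricted memory, Megiddo~\cite{Meg} solved linear programs of fixed dimension in $O(n)$ time. Simpler randomized algorithms are due to Dyer and Frieze~\cite{DF}, Seidel~\cite{Sei} and Clarkson~\cite{Cl95}. Chazelle and Matou\v{s}ek~\cite{CM} derandomized the last of these using Matou\v{s}ek's linear-time construction of $\eps$-approximations~\cite{Mat}. Bagchi \emph{et al.}~\cite{BCEG} showed how to compute such approximations deterministically in polylogarithmic space.

For read-only input, Chan and Chen~\cite{CC} gave linear programming algorithms that use $O(n^{\delta})$ space and a constant number of passes, for any fixed $\delta>0$. They also achieved $O(n)$ expected time with $O(\log n)$ variables. Har-Peled~\cite{HP} obtained the same expected time with $O(1)$ variables.

The deterministic bounds are much weaker. For $d\le 3$, De \emph{et al.}~\cite{DNR} obtained $O(n^{1+\delta})$ time with $O(\log n)$ variables. Bhattacharya \emph{et al.}~\cite{BDNR} implemented prune-and-search with $O(1)$ variables and state an $O(n\operatorname{polylog}n)$ bound, again for $d\le3$. Their method calls a constant-workspace median routine, so that bound requires randomized selection. Indeed, the best published deterministic bound for comparison-based selection with $O(1)$ variables is the $O(n^{1+\delta})$ of Munro and Raman~\cite{MR}; see~\cite{EJKS}. Near-linear bounds are known with $O(\log n)$ variables~\cite{RR} and for integer keys~\cite{CMR}.

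\subsection*{Results}

Section~\ref{sec:prelim} describes the model and the known facts that we use. Section~\ref{sec:main} contains the main result, a deterministic algorithm for linear programming in $\R^d$ that takes $O(n\log^{d-1}n)$ time and $O(1)$ variables. It needs no general position assumption. It rests on an algorithm that computes an $\eps$-approximation of constant size in $O(n)$ time with $O(1)$ variables. The latter bounds are optimal. We do not know whether the factor $\log^{d-1}n$ in the former can be reduced, and the hidden constants in both are very large. In Section~\ref{sec:applications} we apply the same tools to selection, for which we obtain $O(n\log n)$ time, and to smallest enclosing balls.

Our sampling algorithm resembles the recursion scheme that Aronov, Korman, Pratt, van Renssen and Roeloffzen~\cite{AKPRR} designed for triangulating a polygon. They describe each subproblem implicitly, through a contiguous piece of the input and a little extra data. At every level they multiply its allowance of memory by a constant $\kappa<1$, so the allowances have a bounded sum. They choose $\kappa$ so close to $1$ that the shrinking of the subproblems outweighs the resulting slowdown. When the recursion can go no deeper, a slower constant-workspace algorithm takes over. Our recursion has a similar shape, with approximation error in place of memory as the rationed resource. The main ingredient is a way to halve a subproblem without storing any of its points. For this we compare pieces of the input along the edges of a monotone expander, which can be traversed by $O(1)$ pointers that only move forward.

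\section{Preliminaries}\label{sec:prelim}

The input is a read-only array with random access. A \emph{variable} is a word of $\Theta(\log n)$ bits, and integer arithmetic on words, including multiplication and division, takes constant time. Thus, $O(1)$ variables amount to $O(\log n)$ bits, which must also accommodate the recursion stack. Logarithms are binary.

Input numbers are real and are never copied to the workspace. We examine them through \emph{tests}. A test is a fixed Boolean function of the signs of fixed integer polynomials in a constant number of input reals, and it takes constant time. By quantifier elimination~\cite{Tar}, every fixed first-order statement over the reals about a constant number of input values is a test.

A \emph{linear program} consists of a linear objective function on $\R^d$ and $n$ \emph{constraints} $\langle a_i,(x,1)\rangle\ge0$, where $a_i\in\R^{d+1}$. Until Section~\ref{sec:output} we restrict $x$ to a given box $[-R,R]^d$. We write $x\prec y$ if $x$ has the smaller objective value, with ties broken lexicographically. The task is to find the $\prec$-smallest feasible point, or to report that there is none. We only use the following properties of the total order $\prec$:
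\begin{itemize}
\item[(P)] The relation $x\prec y$ is a test, every set $\{x : x\prec z\}$ is convex, and every nonempty polytope has a $\prec$-smallest point.
\end{itemize}

All distributions in this paper have finite support. We identify a sequence of points with the uniform distribution on its entries. For distributions $\mu,\nu$ on $\R^p$, let $\dist(\mu,\nu)$ be the maximum of $|\mu(h)-\nu(h)|$ over all open or closed halfspaces $h$. A sequence $X$ of points from the support of $\mu$ is an \emph{$\eps$-approximation} of $\mu$ if $\dist(X,\mu)\le\eps$.

Besides the theorems of Helly and Carath\'eodory, we rely on four known results.

\begin{fact}[Vapnik and Chervonenkis~\cite{VC}]\label{fact:vc}
For all $p$ and $\eps>0$ there is an $M$ such that $M$ independent draws from any distribution $\mu$ on $\R^p$ form an $\eps$-approximation of $\mu$ with probability at least $7/8$.
\end{fact}

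A hyperplane \emph{crosses} a set if it meets the set without containing it.

\begin{fact}[Cutting lemma~\cite{Cl87,CF}]\label{fact:cut}
Consider $W$ hyperplanes, not necessarily distinct, in a space of fixed dimension, and let $2\le r\le W$. Any box can be partitioned into $r^{O(1)}$ relatively open simplices, each crossed by at most $W/r$ of the hyperplanes.
\end{fact}

\begin{fact}[Bourgain and Yehudayoff~\cite{BY}; see also~{\cite[Section~1.3]{BIS}}]\label{fact:by}
There are a constant $c_0>0$ and a finite set $\Psi$ of M\"obius maps with matrices in $\mathrm{SL}_2(\mathbb{Q})$ such that, for every $E\subseteq[0,1]$ of Lebesgue measure $|E|\le1/2$, the set $[0,1]\cap\bigcup_{\psi\in\Psi}\psi(E)$ has measure at least $(1+c_0)|E|$.
\end{fact}

We write $[W]=\{0,\dots,W-1\}$.

\begin{fact}[Cheeger's inequality~\cite{SJ}]\label{fact:cheeger}
Let $G$ be a symmetric stochastic matrix indexed by $[W]$ whose diagonal entries are at least $1/2$. Suppose that $\sum_{u\in U,\,v\notin U}G(u,v)\ge\phi|U|$ whenever $|U|\le W/2$. Then $\|Gf\|_2\le(1-\phi^2/2)\|f\|_2$ for every vector $f$ of mean zero.
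\end{fact}

\section{Algorithm}\label{sec:main}

The algorithm maintains a convex region that contains every feasible point better than the best one seen so far. It repeatedly takes a sample of the constraints that are violated somewhere in the region, and uses the sample to halve their number. We first explain how the sample is found.

Fix a dimension $p$ and a rational $\eps>0$. We are given an array of $n$ points of $\R^p$. Some of its entries, at least one, are \emph{active}, and we can decide in constant time and space whether an entry is active. We seek an $\eps$-approximation of the active points. By imagining additional inactive entries, we may assume that $n$ is a power of two and exceeds any constant we like.

For $0\le j\le\log n$, cut the array into $2^j$ intervals of equal length. Those that contain an active entry are the \emph{blocks of level $j$}. Such a block is named by $j$ bits. Let $\mu_B$ be the uniform distribution on the active entries of block $B$. We denote the two halves of $B$ by $B^0$ and $B^1$; if one half has no active entry, both symbols denote the other half. In either case $\mu_B$ is a convex combination of $\mu_{B^0}$ and $\mu_{B^1}$.

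A \emph{subproblem of level $j$} is a list $\sigma=(B_1,\dots,B_K)$ of blocks of level $j$, with repetitions allowed. It represents the distribution $\mu_\sigma=\frac1K\sum_i\mu_{B_i}$. We will replace every block by one of its halves in such a way that $\mu_\sigma$ hardly changes.

To choose the halves, we must compare the distributions of different blocks. The obstacle is that we cannot jump to the $i$th active entry of a block. We can only scan for the next one. Hence we need a random walk whose steps respect the order of the array.

\begin{lemma}\label{lem:walk}
There are constants $D$ and $\lambda<1$ such that for every $W$ there are maps $g_1,\dots,g_D\colon[W]\to[W]$ with the following properties. Each map is increasing on the set of elements that it moves, and can be evaluated with $O(1)$ operations on $O(\log W)$-bit integers. The matrix $G(u,v)=|\{a : g_a(u)=v\}|/D$ is symmetric and satisfies $\|Gf\|_2\le\lambda\|f\|_2$ for every $f$ of mean zero.
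\end{lemma}

\begin{proof}
We discretize Fact~\ref{fact:by}, essentially as in~\cite{BY}. For a map of $\Psi$, the points of $[0,1]$ that are sent into $[0,1]$ form at most two closed intervals with rational endpoints. Call the restriction $\psi\colon I\to[0,1]$ to such an interval a \emph{piece}. A piece has no pole and has positive derivative. So there is a constant $\Lambda$ with $1/\Lambda\le\psi'\le\Lambda$ for all pieces. Fix an integer $C>\Lambda+1$.

Let $I_u=[u/W,(u+1)/W]$. Call $(u,v)$ a \emph{$\psi$-pair} if $\psi(x)\in I_v$ for some $x\in I\cap I_u$. Divide the $\psi$-pairs into $C^2$ classes according to the residues of $u$ and $v$ modulo $C$. Let $(u,v)$ and $(u',v')$ be in the same class, with witnesses $x$ and $x'$. If $u<u'$, then $x'-x\ge(C-1)/W$, so $\psi(x')-\psi(x)>1/W$ and $v<v'$. Symmetrically, $v<v'$ implies $u<u'$. Each class is therefore the graph of an increasing partial bijection of $[W]$.

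Take all these bijections and their inverses, extend each by the identity outside its domain, and add equally many copies of the identity map. These are the maps $g_a$. The interval $\psi(I\cap I_u)$ has rational endpoints of $O(\log W)$ bits and meets $O(1)$ of the intervals $I_v$, and likewise for $\psi^{-1}$. This gives the bound on evaluation.

The matrix $G$ is stochastic and symmetric, and its diagonal entries are at least $1/2$. Let $|U|\le W/2$ and apply Fact~\ref{fact:by} to $\bigcup_{u\in U}I_u$. The images meet at least $(1+c_0)|U|$ intervals $I_v$. At least $c_0|U|$ of them have $v\notin U$, and for each of those $G(u,v)\ge1/D$ for some $u\in U$. Now apply Fact~\ref{fact:cheeger} with $\phi=c_0/D$.
\end{proof}

With these walks we can estimate the outcome of any sampling experiment of constant size.

\begin{lemma}\label{lem:estimate}
Fix a test $\Phi$ on $\ell$ points of $\R^p$. Let $B_1,\dots,B_\ell$ be blocks of length at most $L$, and let $r\ge2$ be an integer. Let $\pi$ be the probability that $\Phi$ holds for independent points drawn from $\mu_{B_1},\dots,\mu_{B_\ell}$. We can deterministically compute a multiple of $1/r$ that is within $1/r$ of $\pi$, in $L\cdot r^{O(1)}$ time using $O(\log(nr))$ bits.
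\end{lemma}

\begin{proof}
It suffices to achieve error $O(1/r)$, since we can then replace $r$ by a constant multiple and round the result.

Set $W=rL$ and count the number $m_i$ of active entries of $B_i$. Number these entries from left to right, starting at zero. For $v\in[W]$, let $x_i(v)$ be the point with number $\lfloor vm_i/W\rfloor$. Each number occurs for $\lfloor W/m_i\rfloor$ or $\lceil W/m_i\rceil$ values of $v$. Thus, for uniform $v$, the law of $x_i(v)$ is within total variation distance $m_i/W\le1/r$ of $\mu_{B_i}$. Consider the event
\begin{equation}\label{eq:event}
\Phi\bigl(x_1(v_1),\dots,x_\ell(v_\ell)\bigr).
\end{equation}
Its probability $\pi_1$ for independent uniform $v_1,\dots,v_\ell$ satisfies $|\pi-\pi_1|\le\ell/r$.

Now choose a single uniform $u\in[W]$, and let $v_1,\dots,v_\ell$ be the endpoints of $\ell$ independent walks of $t$ steps from $u$. Each step applies a uniformly chosen map $g_a$. Let $\pi_2$ be the probability of~\eqref{eq:event} in this experiment. We show that $|\pi_1-\pi_2|=O(1/r)$ for a suitable $t=O(\log r)$, and then we compute $\pi_2$ exactly.

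Fix all arguments of $\Phi$ except the $i$th. The set of $v\in[W]$ for which $x_i(v)$ makes $\Phi$ true is called an \emph{$i$-slice}. For $U\subseteq[W]$ put
\[
e(u,U)=\Bigl|\sum_{v\in U}G^t(u,v)-\frac{|U|}{W}\Bigr|,
\]
and let $e_i(u)$ be the maximum of $e(u,U)$ over all $i$-slices $U$. Given $u$, the endpoints $v_i$ are independent. Replace them by uniform elements one at a time. Conditioning on the other elements shows that the $i$th replacement changes the probability of~\eqref{eq:event} by at most $e_i(u)$. Hence $|\pi_1-\pi_2|\le\sum_i\mathbb{E}_u\,e_i(u)$.

Let $k$ be the number of polynomials in $\Phi$. Let $\varphi(x)$ be the vector of all monomials in the coordinates of $x$ up to the maximum degree of these polynomials, including the monomial $1$. Once the other arguments are fixed, each polynomial is a positive multiple of $\langle w,\varphi(x_i(v))\rangle$ for some vector $w$ with entries in $[-1,1]$. Apply Fact~\ref{fact:cut} to this box and to the $W$ hyperplanes $\{w:\langle w,\varphi(x_i(v))\rangle=0\}$. The simplices that contain the $k$ vectors $w$ determine all $k$ signs, and hence membership in the slice, for all but $kW/r$ values of $v$.

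There are $r^{O(1)}$ choices of $k$ simplices. Consequently there is a family $\mathcal{U}_i$ of $r^{O(1)}$ sets such that every $i$-slice $U$ satisfies $U^-\subseteq U\subseteq U^+$ for some $U^-,U^+\in\mathcal{U}_i$ with $|U^+\setminus U^-|\le kW/r$. It follows that
\[
e_i(u)\le\frac kr+\sum_{V\in\mathcal{U}_i}e(u,V).
\]
Apply Lemma~\ref{lem:walk} to the indicator vector of $V$ minus its mean. With the Cauchy--Schwarz inequality this gives $\mathbb{E}_u\,e(u,V)\le\lambda^t$. We choose $t=O(\log r)$ so that $|\mathcal{U}_i|\lambda^t\le1/r$ for all $i$, and obtain $|\pi_1-\pi_2|\le\ell(k+1)/r$. The families $\mathcal{U}_i$ appear only in the analysis.

It remains to compute $\pi_2$. The \emph{pattern} of a walk records, for each step, the index $a$ of the map and whether the step moved the current element. Among the walks with a given pattern, the endpoint is an increasing function of the starting point. Indeed, each step either moves all of them by an increasing map or moves none of them.

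We enumerate the $(2D)^{t\ell}=r^{O(1)}$ ways of assigning a pattern to each of the $\ell$ walks. For each assignment we put one pointer at the beginning of each block $B_i$ and run through $u=0,\dots,W-1$. We follow the prescribed maps from $u$, and skip $u$ unless all $\ell$ walks have their prescribed patterns. If they do, we advance the $i$th pointer to $x_i(v_i)$, for every $i$, and increment a counter if $\Phi$ holds. Each pointer keeps track of the number of active entries it has passed. By monotonicity no pointer ever moves back, so an assignment costs $O(Wt+L)$ operations.

Every outcome of the experiment is examined under exactly one assignment. Therefore the final value of the counter is $\pi_2WD^{t\ell}$. We store $O(1)$ integers of $O(\log(nr))$ bits, one of which encodes the assignment.
\end{proof}

Lemma~\ref{lem:estimate} computes averages, whereas $\dist$ is a maximum. We relate the two by using halfspaces that are defined by sample points. Let $q=p+1$. For points $Y=(y_1,\dots,y_q)$ and signs $\chi\in\{-1,0,1\}^q$, let $w$ be the shortest vector with $\chi_i\langle w,(y_i,1)\rangle\ge1$ whenever $\chi_i\ne0$. If there is no such vector, put $w=0$. The \emph{canonical set} of $Y$ and $\chi$ is
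\[
h(Y,\chi)=\{y:\langle w,(y,1)\rangle>0\}.
\]
For each $\chi$, the statement $y\in h(Y,\chi)$ is a test.

\begin{observation}\label{obs:canonical}
Let $h$ be a halfspace and let $y_1,\dots,y_N$ be points, where $N\ge q$. There are a subsequence $Y$ of length $q$ and signs $\chi$ such that $h(Y,\chi)$ and $h$ contain the same points $y_i$.
\end{observation}

\begin{proof}
Give sign $1$ to the points in $h$ and sign $-1$ to the others. The two classes are strictly separable, so the $N$ corresponding inequalities have a solution. The shortest solution $w$ is a nonnegative combination of the normals of the inequalities that are tight at $w$. By Carath\'eodory's theorem for cones, at most $q$ normals suffice. Then $w$ is also the shortest solution of those inequalities alone. Pad their points to a subsequence of length $q$, using sign $0$.
\end{proof}

Given a distribution $\rho$, let $\mathbf{h}$ be the random canonical set defined by $q$ independent draws from $\rho$ and uniform signs. For signed measures $\alpha,\beta$ put
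\[
\langle\alpha,\beta\rangle_\rho=\mathbb{E}\bigl[\alpha(\mathbf{h})\beta(\mathbf{h})\bigr],\qquad \|\alpha\|_\rho^2=\langle\alpha,\alpha\rangle_\rho .
\]

\begin{lemma}\label{lem:norm}
There is a constant $c_1$, depending only on $q$, with the following property. If $\mu,\nu,\rho$ are distributions with $\mu\le2\rho$ and $\nu\le2\rho$ pointwise, then $\dist(\mu,\nu)^{2q+2}\le c_1\|\mu-\nu\|_\rho^2$.
\end{lemma}

\begin{proof}
Let $\alpha=\mu-\nu$, so that $|\alpha|\le2\rho$ pointwise. Let $h$ be a halfspace with $|\alpha(h)|=\delta>0$. Call a set $h'$ \emph{close} if its symmetric difference with $h$ has $\rho$-measure at most $\delta/4$. A close set satisfies $|\alpha(h')|\ge\delta/2$.

Draw $N=\lceil c/\delta^2\rceil$ independent points from $\rho$, where $c$ is a large constant. A \emph{candidate} is a choice of $q$ of the $N$ positions together with a sign vector. There are at most $(3N)^q$ candidates, and each defines a canonical set. The probability that the set of a fixed candidate is not close, and yet agrees with $h$ on the other $N-q$ points, is at most $(1-\delta/4)^{N-q}$. If $c\ge16$, then $\delta N/4\ge\sqrt N$, and so
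\[
(3N)^q(1-\delta/4)^{N-q}\le(4N)^qe^{-\sqrt N}\le\frac12
\]
once $c$ is large enough.

By Observation~\ref{obs:canonical}, some candidate always agrees with $h$ on all $N$ points. So with probability at least $1/2$ some candidate defines a close set. On the other hand, the expected number of such candidates is at most $(3N)^q\Pr[\mathbf{h}\text{ is close}]$. Hence $\mathbf{h}$ is close with probability $\Omega(\delta^{2q})$, and $\|\alpha\|_\rho^2=\Omega(\delta^{2q+2})$.
\end{proof}

We can now carry out one level of the recursion.

\begin{lemma}\label{lem:halve}
Let $\sigma$ be a subproblem of level $j<\log n$ with $K\ge2$ blocks of length $L$. We can replace each block by one of its halves so that the resulting subproblem $\sigma'$ satisfies
\[
\dist(\mu_\sigma,\mu_{\sigma'})\le(2c_1/K)^{1/(2q+2)}.
\]
This takes $L\cdot K^{O(1)}$ time and $O(\log n+K(j+1))$ bits.
\end{lemma}

\begin{proof}
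Let $\rho=\frac1{2K}\sum_i(\mu_{B_i^0}+\mu_{B_i^1})$. However the halves are chosen, we have $\mu_\sigma\le2\rho$ and $\mu_{\sigma'}\le2\rho$. Put $\alpha_i^s=\mu_{B_i^s}-\mu_{B_i}$ for $s\in\{0,1\}$. Then $\|\alpha_i^s\|_\rho\le1$, and some convex combination of $\alpha_i^0$ and $\alpha_i^1$ is zero.

We choose bits $s_1,\dots,s_K$ in this order. Let $\beta_i=\alpha_1^{s_1}+\dots+\alpha_i^{s_i}$ and $\beta_0=0$. At least one of the two numbers $\langle\beta_{i-1},\alpha_i^s\rangle_\rho$ is nonpositive. We estimate both to within $1/4$, and let $s_i$ be the bit with the smaller estimate. The true value for $s_i$ is at most $1/2$, so $\|\beta_i\|_\rho^2\le\|\beta_{i-1}\|_\rho^2+2$. For $\sigma'=(B_1^{s_1},\dots,B_K^{s_K})$ we get
\[
\|\mu_{\sigma'}-\mu_\sigma\|_\rho^2=\|\beta_K\|_\rho^2/K^2\le2/K,
\]
and Lemma~\ref{lem:norm} gives the bound on the distance.

It remains to obtain the estimates. By bilinearity, $\langle\beta_{i-1},\alpha_i^s\rangle_\rho$ is a signed sum of at most $4K$ terms $\langle\mu_B,\mu_{B'}\rangle_\rho$ with blocks $B,B'$. Such a term is the probability that independent points $y$ from $\mu_B$ and $y'$ from $\mu_{B'}$ both lie in $\mathbf{h}$. Condition on the signs $\chi$ and on the halves from which the $q$ points of $Y$ are drawn. The term becomes the average of $3^q(2K)^q$ probabilities of the form in Lemma~\ref{lem:estimate}, for the tests ``$y,y'\in h(Y,\chi)$'' on $q+2$ points.

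We apply that lemma with $r=16K$ to one probability after another. The total error is at most $4K/r=1/4$. The running sum has a fixed denominator $K^{O(1)}$, so it needs $O(\log K)$ bits. In all we make $K^{O(1)}$ calls, and they reuse the same space.
\end{proof}

Smaller errors require longer lists, so we cannot afford to halve all the way down to single entries. The recursion ends with the following algorithm. It is slower by a polylogarithmic factor, but it does not lengthen the list. Let $M$ be the constant that Fact~\ref{fact:vc} provides for $\eps/8$.

\begin{lemma}\label{lem:base}
Let $\sigma$ be a subproblem of level $j$ with $K$ blocks of length $L$. We can find an $(\eps/2)$-approximation of $\mu_\sigma$ with $M$ points in $L\cdot(K\log n)^{O(1)}$ time using $O(\log n+K(j+1))$ bits.
\end{lemma}

\begin{proof}
For sequences $X,Y$ of $M$ points each, let $\Phi(X,Y)$ be the test $\dist(X,Y)\le\eps/4$. Given blocks $C_1,\dots,C_M$, draw the $i$th point of $X$ from $\mu_{C_i}$ and all points of $Y$ from $\mu_\sigma$, independently. Let $F(C_1,\dots,C_M)$ be the probability of $\Phi(X,Y)$. It is the average of $K^M$ probabilities of the form in Lemma~\ref{lem:estimate}. If the $C_i$ have length at most $L$, we can thus estimate $F$ to within $1/r$ in $L\cdot(Kr)^{O(1)}$ time. We take $r=8(1+M\log n)$.

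If $X$ is also drawn from $\mu_\sigma$, then with probability at least $3/4$ both sequences are $(\eps/8)$-approximations, and $\Phi$ holds. Hence $F\ge3/4$ for some $M$-tuple of blocks of $\sigma$. We try all $K^M$ tuples and keep the one with the largest estimate. Then, as long as some $C_i$ has more than one entry, we replace it by the half that gives the larger estimate.

The current value of $F$ is a convex combination of its values for the two halves. So each of the at most $1+M\log n$ choices loses at most $2/r$, and in the end $F\ge1/2$. The blocks are now single active entries. They form a sequence $X$ for which $\Phi(X,Y)$ holds with probability at least $1/2$ over $Y$. Since $Y$ is an $(\eps/8)$-approximation with probability at least $7/8$, some $Y$ has both properties. Therefore $\dist(X,\mu_\sigma)\le3\eps/8$.

Besides $\sigma$ and the space for Lemma~\ref{lem:estimate}, we store only $M$ blocks and $O(1)$ counters.
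\end{proof}

Choose an integer $b\ge1$ so that Lemmas~\ref{lem:halve} and~\ref{lem:base} take $O(LK^b)$ and $O(LK^b\log^bn)$ time, respectively. Set
\[
\kappa=2^{-1/(4b(2q+2))},\qquad \tau=(1-\kappa)\eps/2,\qquad J=\lceil2b\log\log n\rceil .
\]
As $n$ is large, $J\le\log n$. Level $j$ is allowed an error of $\tau\kappa^j$. To meet this allowance we give it
\[
K_j=K_0\,2^{\lfloor j/(4b)\rfloor}
\]
blocks, where $K_0\ge2$ is an integer constant with $K_0\ge4c_1/\tau^{2q+2}$. The initial subproblem consists of $K_0$ copies of the whole array. The procedure is summarized in Algorithm~\ref{alg:sample}.

\begin{algorithm}[ht]
\caption{$\textsc{Sample}(\sigma,j)$, for a subproblem $\sigma$ of level $j$ with $K_j$ blocks.}
\label{alg:sample}
\begin{algorithmic}[1]
\IF{$j=J$}
  \RETURN the approximation of $\mu_\sigma$ given by Lemma~\ref{lem:base}
\ENDIF
\STATE $\sigma'\leftarrow$ the subproblem obtained from $\sigma$ by Lemma~\ref{lem:halve}
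\IF{$4b$ divides $j+1$}
  \STATE duplicate every block of $\sigma'$
\ENDIF
\RETURN $\textsc{Sample}(\sigma',j+1)$
\end{algorithmic}
\end{algorithm}

We now return to linear programming. As in~\cite{Meg,DF,CC}, we narrow down the location of the optimum by solving the problem on flats of lower dimension. A global variable $z$ describes the best feasible point found so far. Initially $z=\infty$, and every point is regarded as better than $\infty$.

For a flat $A\subseteq\R^d$ and a set $S$ of constraints, let $P(A,S)$ be the polytope of the points of $A\cap[-R,R]^d$ that satisfy $S$. Put
\[
Z(A,S)=\{x\in P(A,S):x\prec z\}.
\]
This set is convex, and it can only shrink when $z$ improves. A constraint is \emph{active for} $(A,S)$ if some point of $Z(A,S)$ violates it. We call $S$ a \emph{certificate} for $A$ if $Z(A,S)$ is empty. A certificate remains one for the rest of the execution.

Algorithm~\ref{alg:search} improves $z$ if necessary and returns a certificate for a given flat. It calls \textsc{Sample} on the vectors $a_i$ of the active constraints, with $p=d+1$ and $\eps=1/(2d+2)$. We refer to one iteration of its while-loop as a \emph{round}.

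\begin{algorithm}[ht]
\caption{$\textsc{Search}(A)$, which returns a certificate for $A$ with at most $(d+1)^2$ constraints.}
\label{alg:search}
\begin{algorithmic}[1]
\IF{$\dim A\le1$}
  \STATE $S\leftarrow$ at most two constraints that cut out the same subset of $A$ as all $n$ constraints
\ELSE
  \STATE $S\leftarrow\emptyset$
  \WHILE{some constraint is active for $(A,S)$}
    \STATE $X\leftarrow$ an $\eps$-approximation of the active constraints, computed by \textsc{Sample}
    \STATE $Q\leftarrow P(A,S\cup X)$ and $S'\leftarrow S\cup X$
    \FORALL{flats $A'$ spanned by vertices of $Q$ with $\dim A'<\dim A$}
      \STATE $S'\leftarrow S'\cup\textsc{Search}(A')$
    \ENDFOR
    \STATE $S\leftarrow$ a subset of $S'$ of size at most $(d+1)^2$ for which the fewest constraints are active
  \ENDWHILE
\ENDIF
\IF{$Z(A,S)\ne\emptyset$}
  \STATE $z\leftarrow$ the $\prec$-smallest point of $P(A,S)$
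\ENDIF
\RETURN $S$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
Suppose that in some round $X$ is an $\eps$-approximation of the active constraints, and that the recursive calls return certificates without making $z$ worse. Then the round at least halves the number of active constraints.
\end{lemma}

\begin{proof}
Let $Z_0$ be the set $Z(A,S)$ at the start of the round, and let $H$ be the set of constraints active at that time. All other sets $Z(\cdot,\cdot)$ below refer to the value of $z$ after the recursive calls. The set $Z'=Z(A,S')$ is convex and lies in $Q$. It misses every flat $A'$ of the round, because $S'$ contains a certificate for $A'$. It suffices to find a subset $S''\subseteq S'$ of size at most $(d+1)^2$ for which at most $|H|/2$ constraints are active.

If $Z'$ is empty, apply Helly's theorem to $Z(A,\emptyset)$ and the constraints of $S'$. We obtain a set $S''$ of at most $d+1$ constraints with $Z(A,S'')=\emptyset$. No constraint is active for it.

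Otherwise, take a point of $Z'$. By Carath\'eodory's theorem it lies in a simplex $\Delta$ whose vertices are vertices of $Q$. We have $\dim\Delta=\dim A$, since otherwise $\Delta$ would span one of the flats $A'$. The facets of $\Delta$ do span such flats, so the convex set $Z'$ lies in the relative interior of $\Delta$.

The complement of this interior in $A$ is a union of at most $d+1$ closed halfspaces $E$ of $A$. For each $E$, apply Helly's theorem to $Z(A,\emptyset)\cap E$ and the constraints of $S'$. This yields at most $d+1$ constraints that no point of $Z(A,\emptyset)\cap E$ satisfies simultaneously. Let $S''$ be the union of these sets. Then $|S''|\le(d+1)^2$ and $Z(A,S'')\subseteq\Delta$.

Since $\Delta\subseteq Q\subseteq P(A,S)$ and $z$ has not become worse, we have $Z(A,S'')\subseteq Z_0$. So a constraint that is active for $(A,S'')$ belongs to $H$. It is violated somewhere in $\Delta$, and hence at a vertex $v$ of $\Delta$. The constraints violated at $v$ are those whose vector lies in the open halfspace $\{a:\langle a,(v,1)\rangle<0\}$. As $v\in Q$, this halfspace contains no element of $X$, and thus at most $\eps|H|$ elements of $H$. Summing over the vertices of $\Delta$ gives at most $(d+1)\eps|H|=|H|/2$ active constraints.
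\end{proof}

\begin{theorem}\label{thm:sample}
Fix $p$ and $\eps>0$. Consider a read-only array of $n$ points of $\R^p$ and a nonempty set of active entries, recognizable in constant time and space. An $\eps$-approximation of the active points of constant size can be computed deterministically in $O(n)$ time using $O(1)$ variables.
\end{theorem}

\begin{theorem}\label{thm:lp}
For every fixed $d\ge1$, a linear program with $n$ constraints in $\R^d$ can be solved deterministically in $O(n\log^{d-1}n)$ time using $O(1)$ variables.
\end{theorem}

The next three subsections prove both theorems.

\subsection{Correctness}

Consider \textsc{Sample}. The initial subproblem represents the uniform distribution on all active entries, and duplicating every block does not change the distribution represented. Since $K_j\ge\frac12K_02^{j/(4b)}$, the error made by Lemma~\ref{lem:halve} at level $j$ is at most
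\[
\Bigl(\frac{2c_1}{K_j}\Bigr)^{1/(2q+2)}\le\Bigl(\frac{4c_1}{K_0}\Bigr)^{1/(2q+2)}\kappa^j\le\tau\kappa^j .
\]
These errors add up to at most $\tau/(1-\kappa)=\eps/2$, and Lemma~\ref{lem:base} adds at most $\eps/2$. By the triangle inequality the output is an $\eps$-approximation.

For \textsc{Search}, we show by induction on $\dim A$ that a call terminates, replaces $z$ only by better feasible points, and returns a certificate. Suppose first that $\dim A\le1$. Each constraint cuts out all of $A$, nothing, or a ray. If some constraint cuts out nothing, we take it as $S$. Otherwise we take the most restrictive ray in each direction, where one exists. No constraint is then active. If $\dim A\ge2$, the induction hypothesis and Lemma~\ref{lem:round} show that no constraint is active after at most $1+\log n$ rounds.

In both cases, every point of $Z(A,S)$ is feasible when we reach the final if-statement. If this set is nonempty, it contains the $\prec$-smallest point of $P(A,S)$. That point is therefore feasible and better than $z$. Once $z$ is set to it, $Z(A,S)$ is empty, as required.

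After $\textsc{Search}(\R^d)$ has returned a certificate, no feasible point is better than $z$. So either $z$ is the optimum, or $z=\infty$ and the program is infeasible.

\subsection{Time Bounds}

The blocks of level $j$ have length $n/2^j$, while $K_j^b=O(2^{j/4})$. Level $j$ of \textsc{Sample} therefore takes $O(n\,2^{-3j/4})$ time. This is where we need $\kappa$ to be close to $1$. Since $2^J\ge\log^{2b}n$, the call to Lemma~\ref{lem:base} takes $O(n\,2^{-3J/4}\log^bn)=O(n)$ time. The total is
\[
O(n)+\sum_{j<J}O\bigl(n\,2^{-3j/4}\bigr)=O(n).
\]

Let $T(k)$ be the worst-case time of \textsc{Search} on a flat of dimension at most $k$. We verify in the next subsection that each geometric decision about $O(1)$ constraints is a test. For $k=1$ one scan suffices, so $T(1)=O(n)$. For $k\ge2$, the polytope $Q$ is defined by $O(1)$ inequalities and has $O(1)$ vertices. A round thus makes $O(1)$ recursive calls, and $S'$ has constant size. The rest of the round consists of one call to \textsc{Sample} and one counting scan for each small subset of $S'$. Hence
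\[
T(k)=O(\log n)\cdot\bigl(n+T(k-1)\bigr),
\]
which gives $T(d)=O(n\log^{d-1}n)$.

\subsection{Space Bounds}

The recursive call of \textsc{Sample} is its last action, so only two subproblems need to be stored at a time. For $j\le J$ we have $K_j\le K_02^{J/(4b)}=O(\sqrt{\log n})$. A subproblem therefore occupies $O(\sqrt{\log n}\,\log\log n)$ bits. We pack it into $O(1)$ words, from which a block name is extracted by integer arithmetic. Lemmas~\ref{lem:halve} and~\ref{lem:base} then use $O(\log n)$ bits. This completes the proof of Theorem~\ref{thm:sample}.

The recursion of \textsc{Search} has depth at most $d$, and each call stores $O(1)$ counters and indices of constraints. We describe a flat $A'$ by the description of $A$, the indices of $S\cup X$, and the lexicographic ranks of the vertices of $Q$ that span $A'$. We describe $z$ by a copy of the pair $(A,S)$ that produced it.

The description of a flat does not refer to $z$ or to the flats of earlier rounds. So all descriptions have constant length, however many rounds have passed. Each object is defined from $O(1)$ input numbers by one of finitely many first-order formulas. Consequently every geometric decision, such as whether a constraint is active or what the dimension of $A'$ is, is a test. This completes the proof of Theorem~\ref{thm:lp}.

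\subsection{Considerations on the output}\label{sec:output}

Let $S$ be the certificate returned by $\textsc{Search}(\R^d)$. If $z=\infty$, then $S$ alone has no solution in the box. Otherwise $z$ satisfies $S$ and no better point of the box does, so $z$ is the optimum of $S$ alone. In both cases we can report a subprogram of constant size that has the same answer as the input. Coordinates, if wanted, follow from it by $O(1)$ arithmetic operations.

If no bounding box is given, we treat $R$ as a symbol. Every polynomial that we evaluate has bounded degree in $R$, and we use the sign of its leading nonzero coefficient. This simulates the execution for all sufficiently large $R$ at once. The set $S$ then has the same answer as the input in every sufficiently large box. Thus, the input is infeasible or unbounded exactly when $S$ is, and otherwise the two have the same optimal value.

\section{Other applications}\label{sec:applications}

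Theorem~\ref{thm:sample} can stand in for a random sample in other prune-and-search algorithms, provided that the surviving elements can be recognized from $O(1)$ variables. Algorithm~\ref{alg:search}, for its part, is not limited to linear objectives. We give one example of each kind.

\subsection{Selection}

Chan~\cite{Chan} proved that finding the median by comparisons with $O(1)$ variables takes $\Omega(n\log\log n)$ time, even with randomization. The next theorem improves the deterministic upper bound $O(n^{1+\delta})$ of~\cite{MR}. It also improves the bound $O(n\log n\log\log U)$ of~\cite{CMR} for integers from a universe of size $U$.

\begin{theorem}\label{thm:select}
Given a read-only array of $n$ elements of a totally ordered set and a rank $k$, the $k$th smallest element can be found deterministically in $O(n\log n)$ time using $O(1)$ variables. The elements are accessed only through comparisons.
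\end{theorem}

\begin{proof}
Break ties by position, and think of each element as the point of $\R^1$ given by its unknown rank. We first check that \textsc{Sample} can be run with comparisons only.

Our proofs use just two properties of canonical sets: membership is a test, and Observation~\ref{obs:canonical} holds. On the line both are satisfied, with $q=1$, by
\[
h(y,-1)=(-\infty,y],\qquad h(y,0)=\emptyset,\qquad h(y,1)=[y,\infty).
\]
With this choice the tests in Lemma~\ref{lem:halve} are decided by comparisons. So is the test in Lemma~\ref{lem:base}, because $\dist(X,Y)$ depends only on the relative order of the entries of $X$ and $Y$.

We maintain an open interval that contains the answer and whose ends are input elements or infinite. The elements in the interval are active; let $m$ be their number. Compute a $(1/4)$-approximation of them, and let $y$ be a median of the approximation. At least $m/4$ active elements are at most $y$, and at least $m/4$ are at least $y$. One scan gives the rank of $y$ in the array. Either $y$ is the answer, or it replaces one end of the interval and at most $3m/4$ elements stay active. Hence there are $O(\log n)$ iterations, each taking $O(n)$ time.
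\end{proof}

\subsection{Smallest Enclosing Ball}

Bhattacharya \emph{et al.}~\cite{BDNR} studied the smallest enclosing circle in constant workspace, again with selection as a subroutine. We obtain a deterministic near-linear bound in every fixed dimension.

\begin{theorem}\label{thm:ball}
For every fixed $d\ge1$, the smallest ball enclosing $n$ points of $\R^d$ can be computed deterministically in $O(n\log^dn)$ time using $O(1)$ variables.
\end{theorem}

\begin{proof}
Let the points be $y_1,\dots,y_n$. The ball with center $x$ and squared radius $f(x,w)=\|x\|^2+w$ contains $y_i$ if and only if
\[
w+2\langle x,y_i\rangle-\|y_i\|^2\ge0 .
\]
So we must minimize the convex polynomial $f$ subject to $n$ linear constraints in $\R^{d+1}$. Their coefficients are polynomials in the input, so tests on them are tests on the input.

Let $\gamma=\max_i\|y_i\|$; one scan finds a point that attains it. The optimal center lies in the convex hull of the points, and the optimal radius is at most $\gamma$. Hence the optimum lies in the box with $R=1+\gamma^2$.

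Order $\R^{d+1}$ by the value of $f$, breaking ties lexicographically. We verify~(P). The order is a test, and nonempty polytopes have smallest points by compactness. Let $u\prec z$ and $v\prec z$, and let $y$ lie strictly between $u$ and $v$. By convexity $f(y)\le f(z)$, and equality forces $f(u)=f(v)=f(z)$. In that case $u$ and $v$ precede $z$ lexicographically, and so does $y$. Thus $y\prec z$. Algorithm~\ref{alg:search} and its analysis now apply in dimension $d+1$.
\end{proof}

\section{Acknowledgments}

Besides the search strategy of~\cite{Meg,DF,CC}, several ideas in the proofs are borrowed. Ajtai and Megiddo~\cite{AM} used expanders to derandomize parallel linear programming. The error analysis in Lemma~\ref{lem:estimate} combines expander mixing with geometric partitions in the manner of Fox \emph{et al.}~\cite{FGLNP}. Dvir and Wigderson~\cite{DW} related monotone expanders to machines with sequential storage. Lemma~\ref{lem:norm} adapts the sample compression argument of Littlestone and Warmuth~\cite{LW}, with support vectors as the compression scheme. The greedy choice in Lemma~\ref{lem:halve} is the classical method for balancing vectors, and Lemma~\ref{lem:base} applies the method of conditional expectations to the double sample of~\cite{VC}. Both methods are described in~\cite{AS}.

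\end{document}
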